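\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{con}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kb}{\overline{K}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of the freeness predicted by\\ R\'emond's generalisation of Lehmer's conjecture}
\author{Claude}
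\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics Subject Classification}. 11G10, 11G50, 11R32, 20K20. Keywords: free abelian groups, saturated closure, almost split semiabelian varieties, isogenies, homotheties.}}

\begin{abstract}
Let $\Gamma$ be a finite rank group of algebraic points on an almost split semiabelian variety $G$ over a number field $K$. Checcoli and Dill proved that $G(L)/\Gamma_{\sat}$ is free abelian for every finite extension $L$ of $K(\Gamma_{\sat})$. In this article, we give a short proof of their theorem. It starts from the same results of Faltings and Serre as the original proof, but it needs no lower bound for the image of a Kummer map, and one argument handles the toric and the abelian coordinates together. The main step is to realise the graph of a Galois-equivariant map, up to a bounded factor, as the kernel of an endomorphism, and then to solve for the last coordinate.
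\end{abstract}

\section{Introduction}\label{intro}

Throughout, $K$ is a number field, and its algebraic extensions are taken inside a fixed algebraic closure $\Kb$. A semiabelian variety $G$ over $K$ is \emph{almost split} if it is isogenous over $\Kb$ to the product of a torus and an abelian variety. All group laws are written additively. We write $G_{\tor}$ for the torsion subgroup of $G(\Kb)$ and $\End(G)$ for the ring of endomorphisms of $G$ over $\Kb$. The \emph{division closure} and the \emph{saturated closure} of a subgroup $\Gamma\subset G(\Kb)$ are
\[
\Gamma_{\dv}=\{P\in G(\Kb)\mid nP\in\Gamma\text{ for some }n\geq1\}
\quad\text{and}\quad
\Gamma_{\sat}=(\End(G)\cdot\Gamma)_{\dv},
\]
where $\End(G)\cdot\Gamma$ is the $\End(G)$-module generated by $\Gamma$. The \emph{rank} of $\Gamma$ is $\dim_{\Q}(\Gamma\otimes\Q)$.

R\'emond's generalisation \cite[Conjecture 3.4]{Rem} of Lehmer's conjecture predicts, among other things, that adjoining $\Gamma_{\sat}$ to $K$ creates no small points outside $\Gamma_{\sat}$.

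\begin{con}[R\'emond]\label{conj}
Suppose that $G$ is a power of $\Gm$ or an abelian variety, that $\Gamma$ has finite rank, and that $L/K(\Gamma_{\sat})$ is finite. Then the canonical height has a positive lower bound on $G(L)\setminus\Gamma_{\sat}$.
\end{con}

In rank zero, this holds for tori \cite{AZ} and for abelian varieties with complex multiplication \cite{BS}. For partial results in positive rank, see \cite{Amo,CDPT}. Pottmeyer \cite[Proposition 1.2]{Pot} observed that Conjecture \ref{conj} forces $G(L)/\Gamma_{\sat}$ to be free abelian. In rank zero, this freeness is due to Larsen \cite{Lar} for abelian varieties and to Bays, Hart, and Pillay \cite[Appendix A]{BHP} for their products with tori. Pottmeyer \cite[Theorem 1.3]{Pot} proved it in any finite rank for $G=\Gm$. The general case is \cite[Theorem 2]{CD}, and our purpose is to give a simpler proof of it.

\begin{theorem}[Checcoli--Dill]\label{main}
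If $G$ is an almost split semiabelian variety over $K$ and $\Gamma$ is a finite rank subgroup of $G(\Kb)$, then $G(L)/\Gamma_{\sat}$ is a free abelian group for every finite extension $L$ of $K(\Gamma_{\sat})$.
\end{theorem}

As in \cite{GHP,Pot,CD}, Pontryagin's criterion turns freeness into a bound on denominators (see Section \ref{sec-reduction}). The bound we prove is that of \cite[Theorem 3]{CD}, with the refinement that the constant depends on $\Gamma$ only through the rank of $\Gamma_{\sat}$.

\begin{theorem}\label{bound}
Let $G=\Gm^t\times A$, where $t\geq0$ and $A$ is an abelian variety over $K$, and assume that every element of $\End(G)$ is defined over $K$. For each $r\geq0$, there is an integer $d=d(G,K,r)\geq1$ such that
\[
d\cdot\bigl(G(K(\Gamma_{\sat}))\cap G(K)_{\dv}\bigr)\subset G(K)+\Gamma_{\sat}
\]
whenever $\Gamma\subset G(K)$ is a finitely generated subgroup and $\Gamma_{\sat}$ has rank $r$.
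\end{theorem}

The proof in \cite{CD} rests on a theorem of Kummer theory, which determines the image of the Kummer map of a point up to a factor depending on that point. It is applied to an auxiliary tuple of rational points, constructed so that this factor stays bounded. The conclusion is then drawn separately for the abelian and the toric coordinates \cite[Sections 5--8 and Appendix A]{CD}.

We work directly with the given point $P\in G(K(\Gamma_{\sat}))\cap G(K)_{\dv}$. It is defined over $K(G_{\tor},x_1,\ldots,x_r)$ for suitable $x_i\in\Gamma_{\sat}$. The conjugates of $(x_1,\ldots,x_r,P)$ over $K(G_{\tor})$ form a coset of a finite group $M\subset G^{r+1}(\Kb)$. \emph{We never need to know how large $M$ is}. We only use that it is Galois-stable and that it is a graph over the first $r$ coordinates. These two properties yield a homomorphism $G^{r+1}\to G$ that vanishes on $M$ and whose last component is a fixed positive integer. Hence a fixed multiple of $P$ is congruent modulo $\Gamma_{\sat}$ to a point over $K(G_{\tor})$, and we are back in rank zero. The auxiliary points, the decomposition of $\Gamma_{\sat}$, the theorem on Kummer maps, and the two separate conclusions all become unnecessary.

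The two deep inputs, Serre's theorem on homotheties and Faltings's finiteness theorem, are also those of \cite{CD}, and the lemmas we prove along the way have predecessors. Lemma \ref{lem-serre}(a) is a version without cohomology of the usual application of Sah's lemma (compare \cite{Rib,Hin,Lar}). Lemma \ref{lem-kernel}, and the idea of applying it to the Galois orbit of a division point, come from R\'emond's argument in \cite[Appendix A]{CD}. Applying finiteness of isogeny classes to a graph goes back to Tate \cite{Tat} and Zarhin \cite{Zar}; see also \cite{MW}, where the discriminant of the endomorphism ring enters. Lemma \ref{lem-inverse} is a form of Bertrand's uniform version of Poincar\'e's reducibility theorem \cite{Ber} (see also \cite{LOZ}), which we prove directly from the trace form. Our contribution is the way in which Section \ref{sec-proof} combines these three lemmas.

\section{Preliminaries on semiabelian varieties}\label{sec-prelim}

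Kernels, including the kernel $G[m]$ of the multiplication $[m]$ by $m$, are regarded as groups of $\Kb$-points. We use two standard facts.
\begin{enumerate}[(i)]
\item A homomorphism that vanishes on the kernel of an isogeny factors through that isogeny \cite[Theorem 5.13]{Mil}. Thus an endomorphism of $G$ that vanishes on $G[m]$ lies in $m\End(G)$. Also, for every isogeny $\varphi:G\to G'$, there are an isogeny $\psi:G'\to G$ and an integer $m\geq1$ with $\psi\varphi=[m]$ and $\varphi\psi=[m]$.
\item If $G=\Gm^t\times A$, then $\End(G)=\mathrm{Mat}_{t\times t}(\Z)\times\End(A)$ is a free $\Z$-module of finite rank and the algebra $\End(G)\otimes\Q$ is semisimple \cite[\S19]{Mum}.
\end{enumerate}
Note that $G(\Kb)/G_{\tor}$ is a module over $\End(G)\otimes\Q$. By definition, $\Gamma_{\sat}$ is the preimage in $G(\Kb)$ of the submodule generated by the image of $\Gamma$.

\section{Pontryagin's criterion and a reduction}\label{sec-reduction}

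In this section we prove the following implication.

\begin{proposition}\label{reduction}
Theorem \ref{main} follows from Theorem \ref{bound}.
\end{proposition}

We use Pontryagin's criterion \cite[Ch.~IV, Theorem 2.3]{EM}: \emph{a countable torsion-free abelian group is free if each of its subgroups of finite rank is finitely generated.}

\begin{proof}
Freeness passes to subgroups, so we may replace $K$ by a finite extension $K'$ and $L$ by $LK'$. We may thus assume that $L=K(\Gamma_{\sat})$ and that there are isogenies $\varphi:G\to G'=\Gm^t\times A$ and $\psi:G'\to G$ as in (i), all defined over $K$. The isogeny $\varphi$ identifies $G(\Kb)/G_{\tor}$ with $G'(\Kb)/G'_{\tor}$, compatibly with the isomorphism $\theta\mapsto\varphi\theta\psi/m$ from $\End(G)\otimes\Q$ to $\End(G')\otimes\Q$. For $\Gamma'=\varphi(\Gamma)$, we therefore have
\[
\varphi^{-1}(\Gamma'_{\sat})=\Gamma_{\sat}\quad\text{and}\quad\psi(\Gamma'_{\sat})=m\Gamma_{\sat}=\Gamma_{\sat}.
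\]
So $L\subset K(\Gamma'_{\sat})$, and $\varphi$ embeds $G(L)/\Gamma_{\sat}$ into $G'(K(\Gamma'_{\sat}))/\Gamma'_{\sat}$. Hence we may assume that $G=\Gm^t\times A$. Replacing $\Gamma$ by a finitely generated subgroup of the same rank does not change $\Gamma_{\sat}$. After enlarging $K$ again, $G$ and $\Gamma$ are as in Theorem \ref{bound}.

The group $G(L)/\Gamma_{\sat}$ is countable and torsion-free. Let $W$ be a subgroup of finite rank, and choose $P_1,\ldots,P_k\in G(L)$ whose classes span $W\otimes\Q$. Put $F=K(P_1,\ldots,P_k)$. For a large enough finite set $S$ of places of $F$, the group
\[
U=(\mathcal{O}_{F,S}^{\times})^t\times A(F)
\]
contains the $P_j$ and the finitely generated group $\End(G)\cdot\Gamma$. In particular, $\Gamma_{\sat}\subset U_{\dv}$. By the $S$-unit theorem and the Mordell--Weil theorem, $U$ is finitely generated. Moreover $G(F)\cap U_{\dv}=U$, since a root in $F$ of an $S$-unit is an $S$-unit.

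Let $d$ be given by Theorem \ref{bound} over $F$. If the class of $P\in G(L)$ belongs to $W$, then $P\in U_{\dv}\subset G(F)_{\dv}$. So $dP=Q+\delta$ with $Q\in G(F)$ and $\delta\in\Gamma_{\sat}$, and then $Q\in G(F)\cap U_{\dv}=U$. Thus $dW$ lies in the image of $U$, and $W\simeq dW$ is finitely generated. Pontryagin's criterion applies.
\end{proof}

From now on, $G=T\times A$, with $T=\Gm^t$, is as in Theorem \ref{bound}. We set $R=\End(G)$ and $K_\infty=K(G_{\tor})$. Homomorphisms between powers of $G$ are matrices over $R$, so they are all defined over $K$.

\section{Left inverses with bounded denominator}\label{sec-inverse}

The next lemma is what will allow us to solve for the last coordinate.

\begin{lemma}\label{lem-inverse}
There is an integer $N=N(G)\geq1$ with the following property. If the kernel of a homomorphism $\beta:G\to G^s$ is killed by an integer $c\geq1$, then there is a homomorphism $\pi:G^s\to G$ such that $\pi\beta=[cN]$.
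\end{lemma}

\begin{proof}
Let $\Tr$ be the trace of the left regular representation of $R\otimes\Q$, so that $\Tr(R)\subset\Z$. By (ii), the bilinear form $\Tr(\theta\eta)$ is non-degenerate. The dual of the lattice $R$ is therefore a lattice, and we choose $N$ such that, for $\eta\in R\otimes\Q$,
\begin{equation}\label{dual}
\Tr(R\eta)\subset\Z\quad\Longrightarrow\quad N\eta\in R.
\end{equation}

Write $\beta=(\beta_1,\ldots,\beta_s)$ and $I=R\beta_1+\cdots+R\beta_s$. We have to show that $cN\in I$. As $I$ is a finitely generated subgroup of $R\otimes\Q$, it suffices to show that every $\Q$-linear form on $R\otimes\Q$ that is integral on $I$ is integral at $cN$.

Such a form can be written as $\theta\mapsto\Tr(\theta\eta)$, and \eqref{dual} gives $N\beta_i\eta\in R$ for all $i$. Write $N\eta=\varphi/m$ with $\varphi\in R$ and $m\geq1$. Then $\beta_i\varphi\in mR$ for all $i$, so $\varphi(G[m])\subset\ker\beta$. Hence $c\varphi$ vanishes on $G[m]$, and (i) gives $cN\eta=c\varphi/m\in R$. Thus $\Tr(cN\eta)\in\Z$, as required.
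\end{proof}

\section{Two results on the Galois action on torsion points}\label{sec-galois}

\subsection{On homotheties}

The ring $\Zh=\prod_\ell\Z_\ell$ acts on every torsion abelian group. This action preserves subgroups and commutes with homomorphisms. The following result is \cite[No.~136, Th\'eor\`eme 2$'$]{Ser}; see also \cite[Th\'eor\`eme 3]{Win}.

\begin{theorem}[Serre]\label{serre}
For an abelian variety $A$ over $K$, there is an integer $k\geq1$ such that, for every $v\in\Zh^\times$, some element of $\Gal(\Kb/K)$ acts on $A_{\tor}$ as multiplication by $v^k$.
\end{theorem}

\begin{lemma}\label{lem-serre}
There is an integer $e=e(G,K)\geq1$ with the following properties.
\begin{enumerate}[(a)]
\item If $Q\in G(K_\infty)\cap G(K)_{\dv}$, then $eQ\in G(K)+G_{\tor}$.
\item If $M\subset T_{\tor}^s\times A_{\tor}^s$ is a $\Gal(\Kb/K)$-stable subgroup, with projections $M_T$ and $M_A$ to the two factors, then $e(M_T\times M_A)\subset M$.
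\end{enumerate}
\end{lemma}

\begin{proof}
There is $k\geq1$ such that, for every $v\in\Zh^\times$, some $\sigma\in\Gal(\Kb/K)$ acts as $u=v^k$ on $A_{\tor}$ and as $u^2$ on $T_{\tor}$. If $A\neq0$, this follows from Theorem \ref{serre}: a polarisation over $K$ gives non-zero Galois-equivariant Weil pairings $V_\ell A\times V_\ell A\to\Q_\ell(1)$, so $\sigma$ acts as $u^2$ on the roots of unity. If $A=0$, take for $k$ the index in $\Zh^\times$ of the image of the cyclotomic character.

Choose $v=(v_\ell)_\ell$ such that each $v_\ell$ is an integer greater than $1$ and a primitive root modulo $\ell$, and fix a corresponding $\sigma$. Then $v_\ell^{2k}-1$ is non-zero for every $\ell$, and it is an $\ell$-adic unit for $\ell>2k+1$. So $u^2-1$ divides some positive integer $e$ in $\Zh$. Both $u-1$ and $u^2-u$ then divide $e$ as well.

(a) The map $\sigma-1$ acts on $T_{\tor}$ and on $A_{\tor}$ by divisors of $e$. It is therefore surjective on the divisible group $G_{\tor}$, and its kernel there is killed by $e$. Since $Q\in G(K)_{\dv}$, the point $\tau Q-Q$ is torsion for every $\tau\in\Gal(\Kb/K)$. By surjectivity, we can subtract a torsion point from $Q$ to arrange that $\sigma Q=Q$. Now $\sigma\tau$ and $\tau\sigma$ agree on $G_{\tor}$, hence on $K_\infty$. So $\sigma$ fixes the torsion point $\tau Q-Q$, which gives $e(\tau Q-Q)=0$. As $\tau$ is arbitrary, $eQ\in G(K)$.

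(b) If $(x,y)\in M$, then $M$ contains $(\sigma-u)(x,y)=((u^2-u)x,0)$. It therefore contains $(ex,0)$, and hence also $(0,ey)$.
\end{proof}

\subsection{On finite Galois-stable subgroups}

The second result we need is the finiteness of isogeny classes \cite{Fal} (see also \cite{Zar}).

\begin{theorem}[Faltings]\label{faltings}
The abelian varieties over $K$ that are $K$-isogenous to a given one fall into finitely many $K$-isomorphism classes.
\end{theorem}

\begin{lemma}\label{lem-kernel}
For each $s\geq1$, there is an integer $c=c(G,K,s)\geq1$ such that, for every finite $\Gal(\Kb/K)$-stable subgroup $M\subset G^s(\Kb)$, some $\alpha\in\End(G^s)$ satisfies
\[
c\ker\alpha\subset M\subset\ker\alpha.
\]
\end{lemma}

\begin{proof}
Take one representative $B$ of each of the finitely many classes that Theorem \ref{faltings} attaches to $A^s$, together with one isogeny $B\to A^s$. Let $c_0$ be the product of the degrees of these isogenies.

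Let $M_T$ and $M_A$ be the projections of $M$. As $M_A$ is Galois-stable, $A^s/M_A$ is isomorphic to one of the representatives $B$. The composite $\alpha_A:A^s\to A^s/M_A\simeq B\to A^s$ satisfies $c_0\ker\alpha_A\subset M_A\subset\ker\alpha_A$. The quotient $T^s/M_T$ is a torus of the same dimension as $T^s$, so $M_T$ is the kernel of some $\alpha_T\in\End(T^s)$. For $\alpha=\alpha_T\times\alpha_A$, we obtain
\[
c_0\ker\alpha\subset M_T\times M_A\subset\ker\alpha.
\]
By Lemma \ref{lem-serre}(b), we can take $c=ec_0$.
\end{proof}

\section{Proof of Theorem \ref{bound}}\label{sec-proof}

Let $N$, $e$, and $c=c(G,K,r+1)$ be the integers of Lemmas \ref{lem-inverse}, \ref{lem-serre}, and \ref{lem-kernel}. We show that $d=ecN$ has the required property. Fix $P\in G(K(\Gamma_{\sat}))\cap G(K)_{\dv}$.

\subsection{The graph attached to $P$}

Choose $\gamma_1,\ldots,\gamma_r\in R\cdot\Gamma\subset G(K)$ with $\Gamma_{\sat}=\langle\gamma_1,\ldots,\gamma_r\rangle_{\dv}$. The point $P$ is defined over the extension of $K$ generated by finitely many points of $\Gamma_{\sat}$, and some $n\geq1$ multiplies all of these into $\langle\gamma_1,\ldots,\gamma_r\rangle$. Pick $x_i\in\Gamma_{\sat}$ with $nx_i=\gamma_i$. The points in question lie in $\langle x_1,\ldots,x_r\rangle+G[n]$, so
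\begin{equation}\label{field}
P\in G\bigl(K_\infty(x_1,\ldots,x_r)\bigr).
\end{equation}

Set $z=(x_1,\ldots,x_r,P)$ and take $m\geq1$ with $mz\in G^{r+1}(K)$. Then $\rho z-z\in G^{r+1}[m]$ for all $\rho\in\Gal(\Kb/K)$. The normal subgroup $H=\Gal(\Kb/K_\infty)$ fixes $G^{r+1}[m]$ pointwise, so $\tau\mapsto\tau z-z$ is a homomorphism on $H$. Its image
\[
M=\{\tau z-z\mid\tau\in H\}
\]
is a finite group. It is stable under $\Gal(\Kb/K)$: indeed, each $\tau\in H$ fixes $\rho^{-1}z-z$, whence
\[
\rho(\tau z-z)=\rho(\tau\rho^{-1}z-\rho^{-1}z)=(\rho\tau\rho^{-1})z-z\in M.
\]
By \eqref{field}, an element of $H$ that fixes all the $x_i$ also fixes $P$. In other words, $M$ is a graph:
\begin{equation}\label{graph}
(0,\ldots,0,y)\in M\quad\Longrightarrow\quad y=0.
\end{equation}

\subsection{Solving for $P$}

Let $\alpha\in\End(G^{r+1})$ be attached to $M$ by Lemma \ref{lem-kernel}, and define $\beta:G\to G^{r+1}$ by $\beta(y)=\alpha(0,\ldots,0,y)$. If $\beta(y)=0$, then $(0,\ldots,0,cy)\in M$, so $cy=0$ by \eqref{graph}. Lemma \ref{lem-inverse} thus provides $\pi:G^{r+1}\to G$ with $\pi\beta=[cN]$. The homomorphism $f=\pi\alpha$ vanishes on $M$ and has the shape
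\[
f(y_1,\ldots,y_r,y)=\varphi_1(y_1)+\cdots+\varphi_r(y_r)+cNy\qquad(\varphi_1,\ldots,\varphi_r\in R).
\]

Put $Q=f(z)$. Since $\Gamma_{\sat}$ is an $R$-module containing the $x_i$, we have $cNP\in Q+\Gamma_{\sat}$. Since $f$ is defined over $K$, we have $mQ=f(mz)\in G(K)$ and
\[
\tau Q-Q=f(\tau z-z)=0\qquad\text{for all }\tau\in H.
\]
So $Q\in G(K_\infty)\cap G(K)_{\dv}$, and Lemma \ref{lem-serre}(a) gives $eQ\in G(K)+G_{\tor}$. As $G_{\tor}\subset\Gamma_{\sat}$, we conclude that
\[
ecNP\in eQ+\Gamma_{\sat}\subset G(K)+\Gamma_{\sat}.
\]
This proves Theorem \ref{bound} and, by Proposition \ref{reduction}, Theorem \ref{main}. \qed

\begin{remark}
Let $K^{\ab}$ be the maximal abelian extension of $K$. We used only that $K_\infty$ is a Galois extension of $K$ containing $K(G_{\tor})$ and that $\sigma$ is central in $\Gal(K_\infty/K)$. The field $K^{\ab}(G_{\tor})$ also has these properties, so Theorem \ref{bound} holds with $K^{\ab}(\Gamma_{\sat})$ in place of $K(\Gamma_{\sat})$. Since $K^{\ab}\subset F^{\ab}$ for every finite extension $F/K$, the argument of Section \ref{sec-reduction} then gives Theorem \ref{main} for all finite extensions $L$ of $K^{\ab}(\Gamma_{\sat})$.
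\end{remark}

\end{document}
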